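\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\title[Optimal denominators and unimodality]{Optimal denominators and unimodality for the Jacobi triple product tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\ge1$, let
\[
\Theta_k(z,q)=\sum_{j\ge k}(-1)^{j-k}q^{\binom{j+1}2}(z^{-j}+\cdots+z^j).
\]
Ding and Sun showed that $J_k=\Theta_k/(zq,q/z;q)_\infty$ has nonnegative coefficients. We prove that three factors of the denominator suffice when $k\ge2$, that four suffice when $k=1$, and that fewer never do. We also prove Zhou's positivity conjecture for $\Theta_k/(zq,q/z;q)_d$ for all $d\ge2$; it was known for $d=\infty$. Finally, we show that the Laurent polynomial $[q^n]J_k$ is unimodal except when $(k,n)=(1,5)$ or $(1,7)$. The results on finite denominators follow from a reflection formula and estimates for partitions in a box. Unimodality is derived from the Garland--Lepowsky resolution for affine $\mathfrak{sl}_2$.
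\end{abstract}

\maketitle

\section{Introduction and main results}

Euler's pentagonal number theorem reads
\[
(q;q)_\infty=\sum_{j\ge0}(-1)^jq^{j(3j+1)/2}(1-q^{2j+1}).
\]
Andrews and Merca \cite{AM} found that if the sum is stopped after $k$ terms and divided by $(q;q)_\infty$, then all nonconstant coefficients have the same weak sign. Guo and Zeng \cite{GZ} obtained analogues for two identities of Gauss. Both papers conjectured a version for the Jacobi triple product, which was proved by Mao \cite{Mao} and Yee \cite{Yee}; see also Wang and Yee \cite{WY}.

Merca \cite{Merca} then asked whether a third of the denominator can be discarded, that is, whether
\begin{equation}\label{eq:merca}
\frac{\sum_{j\ge k}(-1)^{j-k}q^{Rj(j+1)/2-Sj}(1-q^{(2j+1)S})}{(q^S,q^{R-S};q^R)_\infty}
\end{equation}
has nonnegative coefficients for $k\ge1$ and $1\le S<R$. Ballantine and Feigon \cite{BF} settled $k\le3$. Ding and Sun \cite{DS1} treated large exponents and large $k$; one step of their argument keeps only four factors of the denominator. Finite denominators also occur in the work of Zhou \cite{Z1} and Liu \cite{Liu} on one-variable theta series.

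The problem has a two-variable form. Put $T_j=\binom{j+1}2$, $\chi_j=z^{-j}+\cdots+z^j$, and
\[
\Theta_k=\sum_{j\ge k}(-1)^{j-k}q^{T_j}\chi_j,\qquad
D_{M,N}=(zq;q)_M(q/z;q)_N,\qquad J_k=\frac{\Theta_k}{D_{\infty,\infty}}.
\]
Ding and Sun \cite{DS2} proved Merca's conjecture by showing combinatorially that $J_k$ has nonnegative coefficients. Zhou \cite{Z1} had proposed a stronger statement. We quote its positivity part from \cite[Conjecture 1.3]{Z3}, in our normalization.

\begin{conj}[Zhou]\label{conj:zhou}
For $k\ge1$ and $d\ge2$, the coefficient of $q^nz^s$ in $\Theta_k/D_{d,d}$ is positive whenever $n\ge T_k$ and $|s|\le n-T_{k-1}$.
\end{conj}

All coefficients outside this range vanish. Building on \cite{DS2}, Zhou \cite{Z3} proved the limiting case $d=\infty$, which is the weakest case. We prove all of them.

\begin{theorem}\label{thm:zhou}
Conjecture \ref{conj:zhou} holds for every $d\ge2$.
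\end{theorem}

We also determine exactly how many factors are needed for nonnegativity.

\begin{theorem}\label{thm:optimal}
Let $\nu_1=4$, and let $\nu_k=3$ for $k\ge2$. Fix $k\ge1$.
\begin{enumerate}
\item For $0\le M,N\le\infty$, the series $\Theta_k/D_{M,N}$ has nonnegative coefficients if and only if $M,N\ge1$ and $M+N\ge\nu_k$.
\item If $D$ is any product of fewer than $\nu_k$ distinct factors of $(zq,q/z;q)_\infty$, then $\Theta_k/D$ has a negative coefficient.
\end{enumerate}
\end{theorem}

The substitution $(z,q)\mapsto(q^S,q^R)$ in $\Theta_k/D_{1,2}$ and $\Theta_1/D_{2,2}$ gives a finite form of Merca's conjecture.

\begin{corollary}
For $1\le S<R$ and $k\ge2$, the series \eqref{eq:merca} still has nonnegative coefficients when its denominator is replaced by
\[
(1-q^S)(1-q^{R-S})(1-q^{R+S})(1-q^{2R-S}).
\]
For $k=1$ the same holds with the one further factor $1-q^{2R+S}$.
\end{corollary}

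These are the four factors considered in \cite{DS1}, now with no coprimality assumption and no threshold. Our last theorem strengthens the positivity of $J_k$ in another direction. Note that $J_k$ is invariant under $z\mapsto1/z$.

\begin{theorem}\label{thm:unimodal}
For $k\ge1$ and $n,m\ge0$,
\[
[q^nz^m]J_k\ \ge\ [q^nz^{m+1}]J_k,
\]
with exactly two exceptions, namely $(k,n,m)=(1,5,0)$ and $(1,7,0)$.
\end{theorem}

Since $J_1=1/(zq,q/z;q)_\infty-(q;q)_\infty$, the case $k=1$ is close to the monotonicity theorems of Ji and Zang \cite{JZ} for the crank and of Zhou \cite{Z2} for concave compositions. We do not use those results.

The proof of Theorem \ref{thm:unimodal} interprets the tail as a character. Let $\g=\mathfrak{sl}_2(\mathbb C)$, and let $F_j$ be its irreducible module of dimension $2j+1$. Let $\tau\g[\tau]$ act by zero on $F_j$, and form the level-zero module
\[
V_j=U(\g[\tau,\tau^{-1}])\otimes_{U(\g[\tau])}F_j .
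\]
We grade it by placing $F_j$ in degree $T_j$ and giving $\g\tau^{-n}$ degree $n$. We use the following case of the resolution in \cite[\S8]{GL}; see also \cite[Chapter IX]{Kumar}.

\begin{theorem}[Garland and Lepowsky]\label{thm:GL}
There is an exact sequence of graded $\g[\tau,\tau^{-1}]$-modules
\[
\cdots\longrightarrow V_2\longrightarrow V_1\longrightarrow V_0\longrightarrow\mathbb C\longrightarrow0 .
\]
\end{theorem}

For $m\ge1$ we combine this with the Virasoro action and an argument of Goddard and Thorn \cite{GT}. For $m=0$ we combine it with a cohomology theorem of Fishel, Grojnowski and Teleman \cite{FGT} and Franklin's involution.

Section \ref{sec:pre} collects notation and elementary estimates. Section \ref{sec:cancel} computes the coefficients of $\Theta_k/D_{2,1}$, and Section \ref{sec:finite} proves Theorems \ref{thm:zhou} and \ref{thm:optimal}. Section \ref{sec:uni} proves Theorem \ref{thm:unimodal}, and Section \ref{sec:end} lists what remains open. Appendix \ref{app} rules out three factors when $k=1$.

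\section{Partitions in a box and Gaussian coefficients}\label{sec:pre}

We use the standard notation $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, with $(q)_n=(q;q)_n$ and $[n]=(1-q^n)/(1-q)$. The relation $F\succeq G$ means that $F-G$ has nonnegative coefficients. The Gaussian coefficient $\qb a\ell$ is taken to be zero for every integer $a<\ell$. Jacobi's triple product identity says that
\begin{equation}\label{eq:jtp}
\Theta_0=\frac1{1-z}\sum_{j\in\mathbb Z}(-1)^jq^{T_j}z^{-j}=(q,zq,q/z;q)_\infty .
\end{equation}

Let $p_\ell(y)$ count partitions of $y$ into at most $\ell$ parts, and let $p_\ell(y;m)=[q^y]\qb{m+\ell}{\ell}$ count those with all parts at most $m$. Both vanish for $y<0$. We shall often use
\begin{equation}\label{eq:box}
p_\ell(y;m)\le p_\ell(y;m+1)\le p_\ell(y),\qquad p_\ell(y;m)=p_\ell(\ell m-y;m).
\end{equation}
The classical nearest-integer formulas for $p_3$ and $p_4$ (see \cite[Chapter 6]{AE}) give, for $y\ge0$,
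\begin{equation}\label{eq:p34}
-4\le12p_3(y)-(y+3)^2\le3,\qquad p_4(y)\le\frac{(y+5)^3}{144}+\frac12 .
\end{equation}
Also $p_3(y)+p_3(y-1)+p_3(y-2)=\lfloor(y+2)^2/4\rfloor$. Finally, put
\[
W=\sum_{x\ge0}w(x)q^x=\frac1{(1-q^2)(1-q^3)(1-q^4)}=\frac{1+q^3}{(q^2;q^2)_3}.
\]
Then $w(2y)=w(2y+3)=p_3(y)$ and $w(1)=0$, so
\begin{equation}\label{eq:w}
w(x)\ge\frac{(x+3)^2}{48}-\frac13\qquad(x\ge0).
\end{equation}

\section{Preliminary cancellations and the reflection formula}\label{sec:cancel}

Write $g_{k,s}=[z^s]\,\Theta_k/D_{2,1}$, a power series in $q$. Expand
\[
\frac1{(1-z)D_{2,1}}=\frac1{(z;q)_3(1-q/z)}=\sum_{s\in\mathbb Z}K_sz^s ,
\]
where $1/(1-z)$ is expanded in nonnegative powers of $z$. By the $q$-binomial theorem,
\begin{equation}\label{eq:K}
K_s=\sum_{m\ge\max(s,0)}q^{m-s}\qb{m+2}2=q^{-s}\left(\frac1{(q)_3}-\qb{s+2}3\right).
\end{equation}
Since $(1-z)\chi_j=z^{-j}-z^{j+1}$, we have
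\begin{equation}\label{eq:g}
g_{k,s}=\sum_{j\ge k}(-1)^{j-k}q^{T_j}(K_{s+j}-K_{s-j-1}).
\end{equation}

\begin{lemma}\label{lem:left}
For $k,t\ge0$,
\[
q^{-t}g_{k,-t}=\frac{q^{T_{k-1}}-q^{T_k}}{(q)_3}+\sum_{i\ge k-1}(-1)^{i-k}q^{T_i}\qb{i-t+3}3 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:K},
\[
q^{T_j-t}(K_{j-t}-K_{-t-j-1})=\frac{q^{T_{j-1}}-q^{T_{j+1}}}{(q)_3}-q^{T_{j-1}}\qb{j-t+2}3 .
\]
Insert this in \eqref{eq:g}. The first terms telescope, and in the second we put $i=j-1$.
\end{proof}

The next lemma reduces positive powers of $z$ to negative ones.

\begin{lemma}[Reflection formula]\label{lem:reflect}
Let $k\ge2$ and $t\ge1$, and put $a=\min(k,t)$, $c=|k-t|+1$, $n_0=T_{k-1}+\max(k,t)$. Then
\[
g_{k,t}-q^tg_{k,-t}=q^{n_0}\,\frac{1-q^a}{(1-q^2)(1-q^3)}\sum_{i=0}^2\frac{q^i-q^{c+ia}}{1-q}\ \succeq\ \frac{q^{n_0}}{1-q}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=[3]/(q)_3$. For all $s\in\mathbb Z$,
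\begin{equation}\label{eq:refl}
K_s=q^{s+1}K_{-s-2}+\kappa(1-q^{s+1}).
\end{equation}
Indeed, for $s\ge-2$ this follows from \eqref{eq:K} on expanding $(q)_3\qb{s+2}3=(q^s;q)_3$, and the identities for $s$ and $-s-2$ are equivalent. Therefore
\[
q^{T_j-t}(K_{t+j}-K_{t-j-1})=q^{T_{j+1}}K_{-t-j-2}-q^{T_{j-1}}K_{-t+j-1}+\kappa(q^{T_{j-1}}-q^{T_{j+1}}).
\]
Sum with signs $(-1)^{j-k}$ and shift the index in the first two terms. By \eqref{eq:g} we get
\[
q^{-t}g_{k,t}-g_{k,-t}=q^{T_{k-1}}\left(\kappa(1-q^k)+\frac{q^{2k+t+1}}{(q)_3}-K_{k-1-t}\right).
\]
If $t\ge k$, then $K_{k-1-t}=q^{t-k+1}/(q)_3$. If $t\le k$, then \eqref{eq:refl} gives $K_{k-1-t}=q^{2k-2t+1}/(q)_3+\kappa(1-q^{k-t})$. In both cases substitution yields the stated identity.

Suppose that $a\ge2$. The sum over $i$ is $\succeq1+q+q^2$. The fraction in front of it is $\succeq1/(1-q^2)$ or $\succeq1/(1-q^3)$ (compare \cite{CM}). This is clear for $a=2,3$, and follows for larger $a$ by induction from $1-q^a=(1-q^2)+q^2(1-q^{a-2})$. So the product is $\succeq1/(1-q)$. If $a=1$, then $c=k\ge2$, and the product is $[k]/(1-q^2)\succeq1/(1-q)$.
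\end{proof}

\section{Finite denominators and the proof of Zhou's conjecture}\label{sec:finite}

\begin{prop}\label{prop:three}
If $k\ge2$, then $\Theta_k/D_{2,1}\succeq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reflect} it is enough to prove $g_{k,-t}\succeq0$ for $t\ge0$. By Lemma \ref{lem:left}, the coefficient of $q^x$ in $q^{-t}g_{k,-t}$ is
\[
\phi=\rho+\sum_{i\ge k-1}(-1)^{i-k}p_3(x-T_i;i-t),\qquad\rho=p_3(x-T_{k-1})-p_3(x-T_k).
\]
Write $x=T_L+y$ with $0\le y\le L$. For $i\le L-3$ we have $x-T_i\ge3i+6$, so only $i=L,L-1,L-2$ can contribute.

If $L<k-1$, then $\phi=0$. If $L=k-1$, then $\phi=p_3(y)-p_3(y;L-t)\ge0$. If $L=k$, then
\[
\phi=\bigl(p_3(y+k)-p_3(y+k;k-1-t)\bigr)-\bigl(p_3(y)-p_3(y;k-t)\bigr).
\]
Adding $k$ to the largest part maps the partitions counted by the second bracket injectively to those counted by the first. So $\phi\ge0$ again.

Now let $2\le k\le L-1$. By \eqref{eq:p34}, $12\rho\ge k(2x+6-k^2)-7$. The function $k(2x+6-k^2)$ is concave in $k$. Its values at $k=2$ and $k=L-1$ are $2L^2+2L+4y+4$ and $(L-1)(3L+2y+5)$, and the second is at least the first because $L\ge3$. Hence
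\[
12\rho\ge2L^2+2L+4y-3 .
\]
Let $\sigma$ be the total of the terms subtracted in the sum over $i$. We claim that
\begin{equation}\label{eq:sigma}
12\sigma\le2L^2+2L+4y+8 .
\end{equation}
This gives $12\phi\ge-11$, and so $\phi\ge0$ since $\phi$ is an integer.

If $L-k$ is odd, the subtracted terms have $i=L$ and $i=L-2$. By \eqref{eq:box}, $\sigma\le p_3(y)+p_3(L-5-y)$. For $y\le L-5$ we obtain
\[
12\sigma\le(y+3)^2+(L-2-y)^2+6\le(L+1)^2+6 .
\]
For $y>L-5$ we obtain $12\sigma\le y^2+6y+12\le L^2+2L+4y+12$. Each bound implies \eqref{eq:sigma}.

If $L-k$ is even, then $\sigma\le p_3(y+L;L-1)$. Since $(q)_3\qb{L+2}3=1-q^L[3]+O(q^{2L+1})$ and $y\le L$, this bound equals $p_3(y+L)-\lfloor(y+2)^2/4\rfloor$. Thus
\[
12\sigma\le(y+L+3)^2-3(y+2)^2+6\le\tfrac32(L+1)^2+6\le2L^2+2L+8,
\]
where the middle step maximizes over real $y$. This proves \eqref{eq:sigma}.
\end{proof}

For $k=1$ we use $\Theta_1=1-\Theta_0$. Put
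\[
C_t=\sum_{i\ge t}(-1)^iq^{T_i}\qb{i-t+4}4\qquad(t\ge0).
\]

\begin{lemma}\label{lem:Ct}
For $t\ge0$,
\[
[z^{-t}]\frac{\Theta_0}{D_{3,1}}=q^tC_t,\qquad[z^{\pm t}]\frac{\Theta_0}{D_{2,2}}=q^{2t}C_t,\qquad[z^t]\frac{\Theta_0}{D_{3,1}}=q^{3t}C_t .
\]
Moreover, $C_t\preceq W$.
\end{lemma}

\begin{proof}
We have $[z^{-t}]\Theta_0/D_{3,1}=\sum_{a\ge0}q^{3a}g_{0,-t-a}$. So the first formula follows from Lemma \ref{lem:left} and $\sum_{a\ge0}q^{4a}\qb{m-a+3}3=\qb{m+4}4$. By \eqref{eq:jtp}, $\Theta_0/D_{2,2}=(q,zq^3,q^3/z;q)_\infty$. This is invariant under $z\mapsto1/z$ and becomes $\Theta_0/D_{3,1}$ under $z\mapsto zq$, which gives the other two formulas.

For the inequality, \eqref{eq:box} shows that
\[
[q^x]C_t\le u(x):=\sum_{i\ \mathrm{even}}p_4(x-T_i;i).
\]
The values for $x\le20$ are as follows.
\begin{center}\small\setlength{\tabcolsep}{3.6pt}
\begin{tabular}{c*{21}{r}}
\toprule
$x$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\
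\midrule
$u(x)$&1&0&0&1&1&2&2&3&2&2&2&2&2&3&5&5&7&7&8&7&7\\
$w(x)$&1&0&1&1&2&1&3&2&4&3&5&4&7&5&8&7&10&8&12&10&14\\
\bottomrule
\end{tabular}
\end{center}
Only $x=5,7$ need attention. For $t=0$, the odd terms give $[q^5]C_0=2-1=w(5)$ and $[q^7]C_0=3-1=w(7)$. For $t\ge1$, the only possible positive term is $p_4(x-3;2-t)\le1$.

For $x\ge21$, choose the even integer $L\ge6$ with $T_L\le x<T_{L+2}$, and put $y=x-T_L$. For $i\le L-4$ we have $x-T_i\ge4i+10$. Hence, by \eqref{eq:box},
\[
u(x)=p_4(y;L)+p_4(2L-7-y;L-2).
\]
If $y\le2L-7$, then \eqref{eq:p34}, convexity and \eqref{eq:w} give
\[
u(x)\le\frac{125+(2L-2)^3}{144}+1\le\frac{(T_L+3)^2}{48}-\frac13\le w(x).
\]
The middle step is the inequality $(2L-2)^3+317\le3(T_L+3)^2$, valid for $L\ge6$.

If $y\ge2L-6$, then $u(x)=p_4(y;L)$ and $w(x)\ge(T_L+2L-3)^2/48-1/3$. For $L=6,8,10$, this lower bound exceeds $18,49,107$, while the largest coefficient of $\qb{L+4}4$ is $18,33,55$, respectively. For $L\ge12$, \eqref{eq:box} gives $u(x)\le p_4(2L)$. We conclude by \eqref{eq:p34} and the inequality $(2L+5)^3+120\le3(T_L+2L-3)^2$, valid for $L\ge12$.
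\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zhou}]
The series $D_{2,2}/D_{d,d}$ is $\succeq1$, so we may take $d=2$. By symmetry we must show that, for $t\ge0$, the coefficient of $q^nz^t$ in $\Theta_k/D_{2,2}$ is positive for all $n\ge T_{k-1}+\max(k,t)$.

Let $k\ge2$. Then $[z^t]\Theta_k/D_{2,2}=\sum_{i\ge0}q^{2i}g_{k,t+i}$, and all terms are $\succeq0$ by Proposition \ref{prop:three}. For $t\ge1$, apply Lemma \ref{lem:reflect} to the term $i=0$. For $t=0$, the term $i=1$ covers $n\ge T_k+2$, and the coefficients at $n=T_k$ and $n=T_k+1$ are $1$ and $2$.

Let $k=1$. Using $[i+t+1]=[t]+q^t[i+1]$, we find
\[
[z^t]\frac1{D_{2,2}}=\sum_{i\ge0}q^{2i+t}[i+1][i+t+1]=\frac{q^t[t]}{(1-q^2)(1-q^3)}+q^{2t}(1+q^3)W .
\]
Lemma \ref{lem:Ct} now gives
\[
[z^t]\frac{\Theta_1}{D_{2,2}}\succeq\frac{q^t[t]}{(1-q^2)(1-q^3)}+q^{2t+3}W .
\]
The right side has a positive coefficient at every $n\ge\max(1,t)$, except for $(n,t)=(1,0)$, $(2,0)$, $(4,0)$, $(2,1)$. At these four places the coefficients of the left side are $1,2,2,1$.
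\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
\emph{Sufficiency.} Extra factors in the denominator preserve nonnegativity, and $z\mapsto1/z$ exchanges $M$ and $N$. After Proposition \ref{prop:three} and Theorem \ref{thm:zhou}, only $\Theta_1/D_{3,1}$ remains. For $t\ge0$, direct expansion gives $[z^{-t}]D_{3,1}^{-1}=q^tW$. Multiplying the monomials free of $z$ by $(zq^3)^t$ shows that $[z^t]D_{3,1}^{-1}\succeq q^{3t}W$. Hence $\Theta_1/D_{3,1}=(1-\Theta_0)/D_{3,1}\succeq0$ by Lemma \ref{lem:Ct}.

\emph{Necessity.} If a subproduct $D$ has no factor $1-q^b/z$, then the coefficient of $q^{T_{k+1}}z^{-k-1}$ in $\Theta_k/D$ is $-1$. By symmetry, both kinds of factor must occur.

Next let $D=(1-zq^a)(1-q^b/z)$. For $0<|q|<1$, the function $\Theta_0/D$ is holomorphic in $z\ne0$ by \eqref{eq:jtp}. We may therefore compute its Laurent coefficients on a circle $|z|<|q|^b$. This gives
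\[
[z^{-t}]\frac{\Theta_0}D=\sum_{r\ge0}(-1)^{t+r}q^{T_{t+r+1}-b}A_r,\qquad A_r=\sum_{\substack{\alpha,\beta\ge0\\ \alpha+\beta\le r}}q^{a\alpha-b\beta}.
\]
The coefficients of $A_r$ sum to $\binom{r+2}2$ and occupy at most $(a+b)r+1$ exponents, so their maximum tends to infinity with $r$. For fixed $r$ and all large $t$, the $r$th summand shares no exponent with any other. Varying the parity of $t$, we see that the coefficients of $\Theta_0/D$ are unbounded in both directions.

On the other hand, $1/D$ has coefficients $0$ and $1$, and $\Theta_k-(-1)^k\Theta_0$ is a signed sum of $k^2$ monomials. So the coefficients of $\Theta_k/D$ and $(-1)^k\Theta_0/D$ differ by at most $k^2$, and $\Theta_k/D$ has negative coefficients.

The remaining case, three factors with $k=1$, is excluded in Appendix \ref{app}.
\end{proof}

\section{Level-zero modules and the proof of unimodality}\label{sec:uni}

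Let $e,h,f$ be the standard basis of $\g$, and write $x_n=x\tau^n$. In characters, a vector of degree $n$ and $h_0$-eigenvalue $2s$ has weight $q^nz^s$. Thus $\ch V_j=q^{T_j}\chi_j/\Theta_0$. Let $\Omega_k$ be the image of $V_k$ in $V_{k-1}$. By Theorem \ref{thm:GL},
\begin{equation}\label{eq:Omega}
\ch\Omega_k=\frac{\Theta_k}{\Theta_0}=\frac{J_k}{(q)_\infty}.
\end{equation}

\subsection{The case $m\ge1$}
The Sugawara construction \cite[\S12.8]{Kac} at level zero gives operators $L_n$ on $V_j$ that preserve all submodules and satisfy
\[
[L_m,L_n]=(m-n)L_{m+n},\qquad[L_m,x_n]=-nx_{m+n}.
\]
The operator $L_0$ acts as the degree. Note that the $L_n$ commute with $\g$, and that the $h_n$ commute with one another. Let $\mathfrak v$ be spanned by the $L_{-n}$ with $n\ge1$, and let $\mathfrak a$ be spanned by $\mathfrak v$ and the $h_{-n}$ with $n\ge1$.

The following lemma is the linear independence argument from the no-ghost theorem \cite{GT}. We include a proof.

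\begin{lemma}\label{lem:free}
Let $\mathcal N=\bigoplus_{n\ge0}\mathcal N_n$ be a module for the $L_n$ and $h_n$, graded by $L_0$, with finite-dimensional pieces. If $h_0$ acts as a scalar $\eta\ne0$, then $\mathcal N$ is a free graded $U(\mathfrak a)$-module.
\end{lemma}

\begin{proof}
Take $v\ne0$ of lowest degree. It is killed by $L_n$ and $h_n$ for $n>0$, so $U(\mathfrak a)v$ is a submodule. It suffices to show that this submodule is free on $v$. We can then pass to the quotient and repeat, obtaining an exhaustive filtration with free quotients.

For a partition $\lambda$, put $L_{-\lambda}=L_{-\lambda_1}L_{-\lambda_2}\cdots$. Suppose that $\sum_\lambda P_\lambda L_{-\lambda}v=0$, where the $P_\lambda$ are polynomials in $h_{-1},h_{-2},\dots$, not all zero. Among the $\lambda$ with $P_\lambda\ne0$, consider those of greatest length $\ell$, and let $\pi$ be one of largest size among them. Apply $h_{\pi_1}\cdots h_{\pi_\ell}$, and move these factors to the right using $[h_n,L_{-m}]=nh_{n-m}$.

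A term vanishes unless each $h_{\pi_i}$ absorbs at least one $L$. Thus $\lambda$ has length $\ell$, and each $h_{\pi_i}$ absorbs exactly one $L_{-m}$, necessarily with $m\ge\pi_i$. This forces $\lambda=\pi$. We obtain a positive multiple of $\eta^\ell P_\pi v$, so $P_\pi v=0$.

Finally, suppose that $Pv=0$ for a nonconstant polynomial $P$, and let $h_{-n}$ be the variable with largest $n$ occurring in it. Then $0=L_nPv=n\eta\,(\partial P/\partial h_{-n})v$. Repeating this step leads to $v=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:m}
For $k,m\ge1$, we have $[z^m]J_k\succeq[z^{m+1}]J_k$ and $(q)_\infty[z^m]J_k\succeq0$.
\end{prop}

\begin{proof}
Let $\mathcal N$ and $\mathcal N'$ be the eigenspaces of $h_0$ on $\Omega_k$ for the eigenvalues $2m$ and $2m+2$. By Lemma \ref{lem:free}, $\mathcal N$ is free over $U(\mathfrak a)$, whose Hilbert series is $(q)_\infty^{-2}$. With \eqref{eq:Omega}, this is the second assertion.

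In particular $\mathcal N$ is free over $U(\mathfrak v)$. Every graded piece of $\Omega_k$ is a finite-dimensional $\g$-module, so
\[
\mathcal N=\ker(e_0|_{\mathcal N})\oplus f_0\mathcal N',
\]
and both summands are stable under $\mathfrak v$. Hence the kernel is a graded projective $U(\mathfrak v)$-module that is bounded below, and so it is free. Its Hilbert series is $([z^m]J_k-[z^{m+1}]J_k)/(q)_\infty$, and that of $U(\mathfrak v)$ is $1/(q)_\infty$. The first assertion follows.
\end{proof}

\subsection{The case $m=0$}
Lemma \ref{lem:free} does not apply when $h_0=0$, so we use a different complex. Let
\[
\mathcal S=\operatorname{Sym}\bigl(\g[\tau,\tau^{-1}]/\g[\tau]\bigr)=\mathbb C[e_{-a},h_{-a},f_{-a}:a\ge1].
\]
This is a $\g[\tau]$-module, with $x_{-a}$ of degree $a$ and of polynomial degree $1$. It contains the invariants
\[
Q_n=\sum_{a=1}^{n-1}(h_{-a}h_{a-n}+4e_{-a}f_{a-n})\qquad(n\ge2).
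\]
The following is the case $\g=\mathfrak{sl}_2$ of \cite[Theorem B]{FGT}. Cochains are restricted, that is, finite sums of homogeneous ones.

\begin{theorem}[Fishel, Grojnowski and Teleman]\label{thm:FGT}
The relative Lie algebra cohomology of $\mathcal S$ is
\[
H^\bullet(\g[\tau],\g;\mathcal S)=\mathbb C[Q_2,Q_3,\dots]\otimes\Lambda(\xi_2,\xi_3,\dots),
\]
where $\xi_n$ has cohomological degree $1$, polynomial degree $1$ and degree $n$.
\end{theorem}

The $Q_n$ form a regular sequence. This is known \cite[Appendix]{Mus}, and can be seen as follows. Give $h_{-a},e_{-a},f_{-a}$ the costs $a^2,(a+\frac12)^2,(a-\frac12)^2$. The unique cheapest monomial is $h_{-a}^2$ in $Q_{2a}$ and $e_{-a}f_{-a-1}$ in $Q_{2a+1}$, and these monomials are pairwise coprime. Consequently $\mathcal R=\mathcal S/(Q_2,Q_3,\dots)$ satisfies
\begin{equation}\label{eq:R}
(1-q)\ch\mathcal R=\frac1{(zq,q/z;q)_\infty}.
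\end{equation}
Let $\mathcal S_r$ and $\mathcal R_r$ be the parts of polynomial degree $r$. Let $\mu_{j,r}(q)$ be the graded multiplicity of $F_j$ in $\mathcal R_r$.

\begin{lemma}\label{lem:b}
For $k\ge1$ and $r\ge k$, there is a series $b_{k,r}\succeq0$ with
\[
(1-q)\sum_{j\ge k}(-1)^{j-k}q^{T_j}\mu_{j,r}=b_{k,r}+(-1)^{r-k}\frac{(1-q)q^{T_r+r}}{(q)_r}.
\]
In particular,
\[
b_{k,k+1}=\frac{q^{T_{k+1}+1}[k]}{(q^2;q)_k},\qquad b_{1,3}=\frac{q^6}{(1-q^2)(1-q^3)}.
\]
\end{lemma}

\begin{proof}
Factor out $Q_2,Q_3,\dots$ from $\mathcal S$ one at a time. By Theorem \ref{thm:FGT}, each acts injectively on the cohomology of the preceding quotient. The long exact sequences therefore give $H^\bullet(\g[\tau],\g;\mathcal R)=\Lambda(\xi_2,\xi_3,\dots)$. So the cohomology of $\mathcal R_r$ lies in cohomological degree $r$ only, and has Hilbert series $q^{T_r+r}/(q)_r$.

Restrict Theorem \ref{thm:GL} to $\g[\tau^{-1}]$ and exchange $\tau$ with $\tau^{-1}$. This gives a resolution of $\mathbb C$ by the relatively projective modules $U(\g[\tau])\otimes_{U(\g)}F_j$. Hence the cohomology of $\mathcal R_r$ is computed by a complex whose $j$th term is $\Hom_\g(F_j,\mathcal R_r)$, with Hilbert series $q^{T_j}\mu_{j,r}$. Let $B$ be the space of coboundaries in its $k$th term. Taking the alternating sum from $j=k$ onward gives the identity with $b_{k,r}=(1-q)\ch B$.

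To see that $b_{k,r}\succeq0$, let $\partial$ be the derivation of $\mathcal S$ induced by multiplication by $\tau$. Thus $\partial x_{-a}=x_{1-a}$ for $a\ge2$, and $\partial x_{-1}=0$. It commutes with $\g[\tau]$. It descends to $\mathcal R$ because $\partial Q_2=0$ and $\partial Q_n=2Q_{n-1}$ for $n\ge3$.

The graded dual of $\mathcal S_r$ is the space of symmetric tensors in $\g^{\otimes r}\otimes\mathbb C[\tau_1,\dots,\tau_r]$. There the transpose of $\partial$ is multiplication by $\tau_1+\cdots+\tau_r$, which is injective. So $\partial$ is surjective on $\mathcal S_r$, hence on $\mathcal R_r$, and hence on each term of the complex. It commutes with the differential, so it is also surjective on $B$. As it lowers degrees by one, $(1-q)\ch B\succeq0$.

The ideal $(Q_2,Q_3,\dots)$ does not meet the top two weight spaces of $\mathcal S_r$. Counting monomials gives $\mu_{j,r}=0$ for $j>r$, $\mu_{r,r}=q^r/(q)_r$, and $\mu_{r-1,r}=q^{r+1}[r-1]/(q)_r$. This yields $b_{k,k+1}$.

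Finally, $H^0(\g[\tau],\g;\mathcal R_3)=0$ implies $b_{1,3}=(1-q)\mu_{0,3}$. The $\g$-invariants of $\mathcal S_3$ have a basis of determinants indexed by $1\le a<b<c$, of degree $a+b+c$. The ideal has no invariants in polynomial degree $3$. So $\mu_{0,3}=q^6/(q)_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unimodal}]
By Proposition \ref{prop:m}, only $m=0$ remains. The difference $[z^0]J_k-[z^1]J_k$ is the multiplicity of $\chi_0$ in $J_k$. Also, the multiplicity of $\chi_0$ in $\chi_i\chi_j$ is $1$ if $i=j$ and $0$ otherwise. Hence \eqref{eq:R} and Lemma \ref{lem:b} give
\[
[z^0]J_k-[z^1]J_k=Y_k+\sum_{r\ge k}b_{k,r},\qquad Y_k=\sum_{r\ge k}(-1)^{r-k}\frac{(1-q)q^{T_r+r}}{(q)_r}.
\]
Since
\[
\frac{(1-q)q^{T_r+r}}{(q)_r}=\frac{q^{T_r}}{(q)_r}-\frac{q^{T_r}}{(q)_{r-1}}-\frac{q^{T_{r+1}}}{(q)_r},
\]
telescoping shows that
\[
Y_k=\sum_{r\ge k}(-1)^{r-k}\frac{q^{T_r}}{(q)_r}-\frac{q^{T_k}}{(q)_{k-1}}.
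\]
Thus $Y_k$ counts partitions into $r\ge k$ distinct parts with sign $(-1)^{r-k}$, omitting those that have exactly $k$ parts and contain the part $1$.

Franklin's involution changes the number of parts by one, and never increases it for a partition containing $1$. So it matches each negative partition in this count with a positive one, apart from its fixed points. A fixed point with $r$ parts has size $r(3r\pm1)/2$. It follows that $[q^n]Y_k\ge-1$ for all $n$, and that $[q^n]Y_k\ge0$ unless $n=r(3r\pm1)/2$ for some $r\ge k+1$.

If $k\ge2$, every such $n$ exceeds $T_{k+1}$, and $b_{k,k+1}\succeq q^{T_{k+1}+1}/(1-q)$ covers the deficit. If $k=1$, the series $b_{1,3}$ covers every $n\ge8$, which leaves $n=5$ and $n=7$. Here we use
\[
J_1=\frac1{(zq,q/z;q)_\infty}-(q)_\infty,\qquad[z^s]\frac1{(zq,q/z;q)_\infty}=\sum_{i\ge0}\frac{q^{2i+s}}{(q)_i(q)_{i+s}}\quad(s\ge0).
\]
These give $[q^5z^0]J_1=5<6=[q^5z^1]J_1$ and $[q^7z^0]J_1=15<16=[q^7z^1]J_1$.
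\end{proof}

We close with the resulting partition inequalities. Let $P_{M,N}(n,s)$ count pairs of partitions $(\alpha,\beta)$ of total size $n$ with $\ell(\alpha)-\ell(\beta)=s$, where $\ell$ denotes the number of parts, the parts of $\alpha$ are at most $M$, and the parts of $\beta$ are at most $N$.

\begin{corollary}
Let $k\ge1$ and $n\ge0$. If $M,N\ge1$ and $M+N\ge\nu_k$, then for all $s\in\mathbb Z$,
\[
\sum_{j\ge k}(-1)^{j-k}\sum_{i=-j}^jP_{M,N}(n-T_j,s-i)\ge0 .
\]
If $m\ge0$ and $(k,n,m)\ne(1,5,0),(1,7,0)$, then
\[
\sum_{j\ge k}(-1)^{j-k}\bigl(P_{\infty,\infty}(n-T_j,m-j)-P_{\infty,\infty}(n-T_j,m+j+1)\bigr)\ge0 .
\]
\end{corollary}

\section{Concluding remarks}\label{sec:end}

Theorems \ref{thm:optimal} and \ref{thm:unimodal} are sharp as stated, but we have not proved a common refinement. Our unimodality argument needs the infinite product, and it leaves open the question of when $[q^n]\Theta_k/D_{d,d}$ is unimodal for finite $d$.

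Proposition \ref{prop:m} also shows that the coefficients of $z^s$ with $s\ne0$ remain nonnegative when $J_k$ is multiplied by $(q)_\infty$. This can fail for $s=0$, since $[q^3z^0]\,(q)_\infty J_1=-1$. It would be interesting to find all such exceptions, and to prove Theorem \ref{thm:unimodal} by an injection in the spirit of \cite{DS2}.

\appendix
\section{Three factors when $k=1$}\label{app}

We show that $\Theta_1/D$ has a negative coefficient whenever $D$ is a product of three distinct factors of $(zq,q/z;q)_\infty$. Both kinds of factor must occur, so by symmetry we may take
\[
D=(1-zq^a)(1-zq^c)(1-q^b/z),\qquad a<c .
\]
Put $d_n=[q^n]D^{-1}$. Then
\[
[q^3]\frac{\Theta_1}D=\chi_1d_2-\chi_2,\qquad[q^5]\frac{\Theta_1}D=\chi_1d_4-\chi_2d_2 .
\]
If $a\ge3$, the coefficient of $q^3z^2$ is $-1$. If $b\ge3$, the coefficient of $q^3z^{-2}$ is $-1$. For the other cases, let $\epsilon_i=1$ if $c=i$ and $\epsilon_i=0$ otherwise.
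\begin{center}\small
\begin{tabular}{cllrl}
\toprule
$(a,b)$&$d_2$&$d_4$&$s$&$[q^5z^s]\Theta_1/D$\\
\midrule
$(1,1)$&$z^2+1+z^{-2}+\epsilon_2z$&$z^4+z^2+1+z^{-2}+z^{-4}$&$0$&$-2+\epsilon_2+\epsilon_3+\epsilon_4$\\
&&${}+\epsilon_2(z^3+z^2+z+z^{-1})$&&\\
&&${}+\epsilon_3(z^2+1)+\epsilon_4z$&&\\
$(1,2)$&$z^2+z^{-1}+\epsilon_2z$&$z^4+z+z^{-2}+\epsilon_2(z^3+z^2+1)$&$0$&$-1+\epsilon_4$\\
&&${}+\epsilon_3z^2+\epsilon_4z$&&\\
$(2,1)$&$z+z^{-2}$&$z^2+z^{-1}+z^{-4}+\epsilon_3+\epsilon_4z$&$-1$&$-1+\epsilon_3$\\
$(2,2)$&$z+z^{-1}$&$z^2+1+z^{-2}+\epsilon_4z$&$0$&$-1+\epsilon_4$\\
\bottomrule
\end{tabular}
\end{center}
Three denominators survive. For them we write $[q^nz^s]\Theta_1/D=N_1-N_2+N_3-\cdots$, where $N_j=[z^s]\chi_jd_{n-T_j}$.
\begin{center}\small
\begin{tabular}{lcl}
\toprule
$D$&$(n,s)$&$N_1-N_2+\cdots$\\
\midrule
$(1-zq)(1-zq^4)(1-q^2/z)$&$(13,-4)$&$2-3+1-1=-1$\\
$(1-zq^2)(1-zq^3)(1-q/z)$&$(16,-2)$&$4-6+6-6+1=-1$\\
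$(1-zq^2)(1-zq^4)(1-q^2/z)$&$(7,0)$&$3-4+0=-1$\\
\bottomrule
\end{tabular}
\end{center}
This completes the proof of Theorem \ref{thm:optimal}.

\end{document}
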